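\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\BB{\mathcal{B}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Chord Theorem without Bubbling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove Mohnke's theorem on Reeb chords, with the same bound on their
length. An elementary isoperimetric estimate takes the place of
Chekanov's theorem and of Gromov's compactness theorem.
\end{abstract}

\maketitle

\subsection*{The chord theorem}
A \emph{Reeb chord} of length $T>0$ of a Legendrian $\Lambda$ is a
trajectory $[0,T]\to M$ of the Reeb field with both ends on $\Lambda$.
The subject of this note is Mohnke's answer \cite{Mohnke} to a question
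of Arnold \cite{Arnold}:

\begin{theorem}\label{sphere}
Whichever contact form is chosen for the standard structure on
$S^{2n-1}$, each closed Legendrian has a Reeb chord.
\end{theorem}

\begin{theorem}\label{stein}
The same holds on the boundary of a compact subcritical Stein manifold.
\end{theorem}

Both are consequences of his quantitative result, Theorem~\ref{main}
below, which we prove in full. Special cases were known before, see
e.g.~\cite{Cieliebak}; for later extensions see \cite{Zhou,Shelukhin}.

Mohnke turns a Legendrian without short chords into a Lagrangian with
large periods, and then quotes Chekanov's theorem \cite{Chekanov} on
displacement energy. We keep the construction. The difficulty lies in
the quoted theorem. Its simplest proof known to us is Oh's \cite{Oh},
which refines Gromov's \cite{Gromov}; see also \cite[\S1]{Tonnelier}.
There a holomorphic disk is obtained as a bubble. This requires the
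monotonicity lemma, the analysis of bubbling and the removal of
singularities, as well as a limit in which the Hamiltonian term is
spread over an infinite strip.

None of these steps occurs below. The areas of disks on Mohnke's
Lagrangian are multiples of a number that exceeds the available energy.
Therefore solutions of Floer's equation obey an isoperimetric inequality
on \emph{all} scales (Lemma~\ref{iso}), and integrating it gives a
uniform H\"older bound. So the equation can be solved on a fixed convex
disk, and if this disk is long, the solution shows that the Lagrangian
is not displaced. From the theory of holomorphic curves we use only
elliptic regularity and the index of the linear Cauchy--Riemann operator.

\subsection*{From Legendrians to rational Lagrangians}
We recall the construction of \cite{Mohnke}. Let $\alpha$ be a contact
form on $M$ with complete Reeb flow $\phi^\tau$ (for instance, let $M$
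be closed), and let $S<0$. Suppose that the closed Legendrian
$\Lambda\subset M$ has no chord of length $\le T$. Then
\[
\Phi:\Lambda\times[S,0]\times[0,T]\to M\times[S,0],\qquad
\Phi(a,s,\tau)=(\phi^\tau(a),s),
\]
is injective. It is an immersion, since the Reeb field is transverse to
$\ker\alpha$, and $\Phi^*(e^s\alpha)=e^sd\tau$. The rectangle
$[S,0]\times[0,T]$ has area $(1-e^S)T$ for the form $e^sds\wedge d\tau$,
and any smaller area $A>0$ is enclosed by a smooth embedded circle
$\gamma$ in it. Taking $L=\Phi(\Lambda\times\gamma)$ we get:

\begin{proposition}[Mohnke]\label{lag}
If $\Lambda$ has no chord of length $\le T$ and $0<A<(1-e^S)T$, then
$(M\times[S,0],d(e^s\alpha))$ contains a closed Lagrangian $L$ on which
all periods of $e^s\alpha$ lie in $A\ZZ$.
\end{proposition}

\subsection*{Floer's equation on a convex disk}
Let $(W^{2n},\omega)$ have \emph{bounded geometry} in the usual sense
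\cite{ALP}. Thus there are an almost complex structure $J$ and a
$J$--invariant metric, with sectional curvature bounded above and
injectivity radius bounded below (hence complete), such that after
scaling the metric
\[
\omega(v,Jv)\ge|v|^2,\qquad |\omega(v,w)|\le \mathrm{const}\,|v||w|.
\]
(The last bound is not spelled out in \cite{Mohnke}. It is part of the
standard definition, under which Chekanov's theorem is applied there.)
For a smooth compactly supported $H:[0,1]\times W\to\RR$ define $X_t$ by
$\omega(\cdot,X_t)=dH_t$, let $\psi_t$ be its flow, and put
\[
\osc H_t=\max H_t-\min H_t,\qquad \|H\|=\int_0^1\osc H_t\,dt.
\]
Throughout this section $L\subset W$ is a closed Lagrangian, and we
assume:
\begin{itemize}
\item[$(*)$] every sphere in $W$ and every disk with boundary on $L$ has
symplectic area in $A\ZZ$, where $A>\|H\|$.
\end{itemize}

Fix $R>0$ and a compact convex domain $\Sigma\subset\CC$ with smooth
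boundary such that
\[
[0,R]\times[0,1]\subset\Sigma\subset\RR\times[0,1].
\]
We write $z=x+it$. Choose $z_*\in\partial\Sigma$ and $q\in L$. In the
Banach manifold of $W^{1,4}$--maps $u:(\Sigma,\partial\Sigma)\to(W,L)$
with $u(z_*)=q$, let $\BB$ be the component of the constant map. Let
$Z$ be the set of all $(\lambda,u)\in[0,1]\times\BB$ that solve Floer's
equation \cite{Floer}
\begin{equation}\label{floer}
F_\lambda(u):=u_x+J(u)\bigl(u_t-\lambda X_t(u)\bigr)=0 .
\end{equation}
We quote two textbook facts.
\begin{itemize}
\item[(R)] For a smooth almost complex structure, pseudoholomorphic maps
of class $W^{1,4}$ with boundary on a smooth totally real submanifold are
smooth up to the boundary \cite[Theorem B.4.1]{MS}.
\item[(F)] A real linear Cauchy--Riemann operator $W^{1,4}\to L^4$ on a
bundle of rank $n$ over a disk, with a totally real boundary condition of
Maslov index $0$, is Fredholm of index $n$ \cite[Theorem C.1.10]{MS}.
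\end{itemize}
Solutions of \eqref{floer} are smooth by (R). Indeed, their graphs have
boundary on $\partial\Sigma\times L$ and are holomorphic for the
structure which is $J$ on $TW$ and sends $\partial_x$ to
$\partial_t+\lambda X_t$.

For $(\lambda,u)\in Z$ and a compact convex $\Omega\subset\Sigma$ put
\[
E(\Omega)=\int_\Omega\omega(u_x,Ju_x)\ \ge\ \int_\Omega|u_x|^2 .
\]
Equation \eqref{floer} says $u_t=Ju_x+\lambda X_t(u)$, so
$\omega(u_x,u_t)=\omega(u_x,Ju_x)+\lambda\,\partial_x(H_t\circ u)$.
Each horizontal slice of $\Omega$ is an interval. Hence, if $I$ is the
projection of $\Omega$ to the $t$--axis,
\begin{equation}\label{energy}
\Bigl|E(\Omega)-\int_\Omega u^*\omega\Bigr|\le\lambda\int_I\osc H_t\,dt .
\end{equation}
Since $u$ is homotopic to a constant relative to $L$, we have
$\int_\Sigma u^*\omega=0$, and so
\begin{equation}\label{total}
E(\Sigma)\le\lambda\|H\| .
\end{equation}

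For $z\in\Sigma$ let $\Sigma_r=\{w\in\Sigma:|w-z|\le r\}$ and
$\Gamma_r=\{w\in\Sigma:|w-z|=r\}$, and let $\ell(r)$ be the length of
$u|_{\Gamma_r}$. Constants $C$ may change from line to line. They may
depend on $R$, but not on $(\lambda,u)\in Z$, $z$ or $r$.

\begin{lemma}\label{iso}
$E(\Sigma_r)\le C\,(\ell(r)^2+r)$ for almost every $r>0$.
\end{lemma}

\begin{proof}
For any fixed $\delta>0$ the case $\ell(r)^2+r\ge\delta$ follows from
\eqref{total}, with $C=\|H\|/\delta$. So let $\ell(r)^2+r<\delta$, where
$\delta$ is small.

A short loop in $W$ of length $b$ bounds a disk of area at most $b^2$,
namely the geodesic cone from one of its points. Indeed, the rays have
length at most $b/2$, and by Rauch's comparison theorem Jacobi fields
vanishing at the vertex have nondecreasing norm along them.

For almost every $r$ the circle $|w-z|=r$ is transverse to
$\partial\Sigma$. Then $u|_{\Gamma_r}$ is a loop, or consists of finitely
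many arcs with ends on $L$. As $L$ is a compact submanifold, each of
these short arcs can be closed up by a path in $L$ at most twice as long.
Attach the cones over the resulting loops to $u|_{\Sigma_r}$. This
changes the symplectic area by at most $C\ell(r)^2$ and produces a sphere
or a disk with boundary on $L$. By $(*)$ its symplectic area is $kA$ with
$k\in\ZZ$. Now \eqref{energy} gives
\[
|E(\Sigma_r)-kA|\le C_1(\ell(r)^2+r),
\]
with $C_1$ independent of $\delta$. Choose $\delta$ so small that
$C_1\delta<A-\|H\|$. Then $kA<A$ by \eqref{total}. Thus $k\le0$, and the
lemma follows.
\end{proof}

\begin{lemma}\label{compact}
$Z$ is compact.
\end{lemma}

\begin{proof}
\emph{A H\"older bound.} For $0<r\le1$ put
$f(r)=r+\int_{\Sigma_r}|du|^2$. This function is absolutely continuous,
and $f'(r)=1+\int_{\Gamma_r}|du|^2$ almost everywhere. By \eqref{floer}
we have $|du|^2\le C(|u_x|^2+1)$. So $f(1)\le C$, and Lemma~\ref{iso} and
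the Cauchy--Schwarz inequality give
\[
f(r)\le C(\ell(r)^2+r)\le C\,rf'(r).
\]
Thus $r^{-2\mu}f(r)$ is nondecreasing for a uniform $\mu>0$, and
\begin{equation}\label{growth}
\int_{\Sigma_r}|du|^2\le Cr^{2\mu}\qquad(0<r\le1).
\end{equation}
By Morrey's lemma \cite{Morrey} this implies
$\dist(u(z_1),u(z_2))\le C|z_1-z_2|^\mu$. We recall why. Let
$r=|z_1-z_2|\le\frac12$ and $\Omega=\{w\in\Sigma:|w-z_1|\le r\}$. This
set is convex, and its area $|\Omega|$ is at least $r^2/C$. Integrating
along rays from $z_j$, for $j=1,2$, gives
\[
\frac1{|\Omega|}\int_\Omega\dist(u(z_j),u(w))\,dw
\le C\int_\Omega\frac{|du(w)|}{|w-z_j|}\,dw
\le C\sum_{k\ge0}(2^{1-k}r)^\mu .
\]
The last step uses Cauchy--Schwarz and \eqref{growth} on dyadic annuli
about $z_j$. Adding the two estimates gives the claim.

Since $u(z_*)=q$ and $W$ is complete, the Arzel\`a--Ascoli theorem
applies. Every sequence in $Z$ has a subsequence $(\lambda_k,u_k)$ such
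that $\lambda_k$ converges and $u_k$ converges uniformly to some $u$.

\emph{Convergence in $W^{1,4}$.} By (F) there is a $c$ such that
\[
\|\xi\|_{W^{1,4}}\le c\,(\|\xi_x+i\xi_t\|_{L^4}+\|\xi\|_{L^4})
\qquad\text{for all }\xi:(\Sigma,\partial\Sigma)\to(\CC^n,\RR^n).
\]
Given $z_0\in\Sigma$, take a chart about $u(z_0)$ in which $J(u(z_0))=i$
and, if $z_0\in\partial\Sigma$, in which $L$ is $\RR^n$. Let $\chi$ be a
cut-off function equal to $1$ near $z_0$. Choose its support so small
that on it $u_k$ stays in a compact part of the chart and
$|J(u_k)-i|\le1/(2c)$ for large $k$. If $z_0$ is an interior point, let
the support also miss $\partial\Sigma$. Put
$P_k=\partial_x+J(u_k)\partial_t$. For $\xi$ as above and supported in
the support of $\chi$, we then have
\begin{equation}\label{elliptic}
\|\xi\|_{W^{1,4}}\le 2c\,(\|P_k\xi\|_{L^4}+\|\xi\|_{L^4}).
\end{equation}
Let $\xi_k=\chi u_k$. The functions
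\[
h_k:=P_k\xi_k=\lambda_k\chi J(u_k)X_t(u_k)+(\chi_x+\chi_tJ(u_k))u_k
\]
converge uniformly, so $\xi_k$ is bounded in $W^{1,4}$ by
\eqref{elliptic}. Hence
\[
P_k(\xi_k-\xi_m)=h_k-h_m+(J(u_m)-J(u_k))\,\partial_t\xi_m
\]
tends to $0$ in $L^4$ as $k,m\to\infty$. By \eqref{elliptic} again,
$\xi_k$ is a Cauchy sequence in $W^{1,4}$. So $u_k\to u$ in $\BB$, and
the limit solves \eqref{floer}.
\end{proof}

\begin{lemma}\label{exist}
The equation $F_1(u)=0$ has a solution in $\BB$.
\end{lemma}

\begin{proof}
This is the usual degree argument. $F$ is a smooth section of the bundle
over $[0,1]\times\BB$ with fibres $L^4(u^*TW)$. At a zero, its derivative
in $u$ is an operator as in (F), restricted to the subspace
$\{\xi(z_*)=0\}$ of codimension $n$. So it has index $0$. For $\lambda=0$
the only zero is the constant $q$, by \eqref{total}. The derivative there
is injective, since holomorphic maps
$(\Sigma,\partial\Sigma)\to(\CC^n,\RR^n)$ are constant. Hence it is
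bijective.

For smooth $u$, every smooth section of $u^*TW$ has the form $Y(z,u(z))$
for a smooth vector field $Y$ on $W$ depending on $z\in\Sigma$, and these
sections are dense in $L^4$. Since $Z$ is compact, we can therefore
choose finitely many such fields $Y_1,\dots,Y_N$ so that the derivative
in $(u,y)$ of
\[
G(\lambda,u,y)=F_\lambda(u)+\lambda\sum_{j=1}^N y_jY_j(z,u(z)),
\qquad y\in\RR^N,
\]
is onto at every point of $Z\times\{0\}$.

Suppose that $Z$ has no point with $\lambda=1$. By the implicit function
theorem, the zeros of $G$ near $Z\times\{0\}$ form a manifold $P$ of
dimension $N+1$, whose boundary consists of the points $(0,q,y)$ with $y$
near $0$. Let $K$ be a compact neighbourhood of
$Z\times\{0\}=P\cap\{y=0\}$ in $P$. The frontier of $K$ in $P$ is compact
and misses $\{y=0\}$, so it misses the fibre of $P\to\RR^N$ over every
small $y$. By Sard's theorem we can take $y$ to be a regular value. The
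fibre over $y$ in $K$ is then a compact $1$--manifold with the single
boundary point $(0,q,y)$, which is impossible.
\end{proof}

\begin{proposition}\label{meet}
If $(*)$ holds, then $\psi_1(L)$ meets $L$.
\end{proposition}

\begin{proof}
Let $u$ be given by Lemma~\ref{exist}. For $x\in[0,R]$ the path
$t\mapsto\psi_t^{-1}(u(x,t))$ runs from $L$ to $\psi_1^{-1}(L)$. Its
velocity is $d\psi_t^{-1}(u_t-X_t(u))=d\psi_t^{-1}(Ju_x)$. Since $H$ has
compact support, $\kappa=\sup|d\psi_t^{-1}|$ is finite. Using
Cauchy--Schwarz and \eqref{total} we obtain
\[
R\cdot\dist(L,\psi_1^{-1}(L))^2
\le\kappa^2\int_0^R\!\!\int_0^1|u_x|^2\,dt\,dx\le\kappa^2\|H\| .
\]
As $R$ was arbitrary, the two compact sets have distance zero.
\end{proof}

\subsection*{Proof of the chord theorem}
We can now state and prove the main result of \cite{Mohnke}.

\begin{theorem}[Mohnke]\label{main}
Let $(W,\omega)$ have bounded geometry, and let $\omega$ vanish on
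$\pi_2(W)$. Let $(M\times[S,0],d(e^s\alpha))$ be symplectically embedded
in $W$, with $\pi_1(M)\to\pi_1(W)$ injective. If the time-one map of a
compactly supported Hamiltonian $H$ displaces $M\times[S,0]$, then each
closed Legendrian $\Lambda\subset M$ has a Reeb chord of length at most
\[
T_0=\frac{\|H\|}{1-e^S}.
\]
\end{theorem}

\begin{proof}
Suppose there is no such chord. We have $T_0>0$, because
$\psi_1\ne\mathrm{id}$. The compact sets $\phi^{T_0}(\Lambda)$ and
$\Lambda$ are disjoint, so for some $T>T_0$ there is still no chord of
length $\le T$. Choose $A$ with $\|H\|<A<(1-e^S)T$, and take $L$ from
Proposition~\ref{lag}.

Consider a disk in $W$ with boundary on $L$. By the assumption on
$\pi_1$, its boundary also bounds a disk in $M\times[S,0]$. The two disks
have equal symplectic area, because spheres have area zero. By Stokes'
theorem this area is a period of $e^s\alpha$ on $L$, so it lies in
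$A\ZZ$. Thus $(*)$ holds, and $\psi_1(L)$ meets $L$ by
Proposition~\ref{meet}. But $L$ lies in the displaced set
$M\times[S,0]$.
\end{proof}

{\em Remarks.} (1) Theorems~\ref{sphere} and~\ref{stein} follow as in
\cite{Mohnke}. Let $W$ be $\CC^n$ or the completed Stein manifold. For
any contact form $\alpha$, whose sign we may reverse, the Liouville flow
embeds $M\times[S,0]$ in $W$ so that the Liouville form restricts to
$e^s\alpha$. Compact subsets of $W$ are displaceable \cite{BC}. The
condition on $\pi_1$ need not be checked here, since Stokes' theorem in
$W$ gives $(*)$ directly.

(2) The statement of Proposition~\ref{meet} is not new. It is the
rational case of Chekanov's theorem, obtained earlier by Polterovich
\cite{Polterovich} for $\|H\|<A/2$. The deformation from a constant disk
is Gromov's idea, and Oh combined it with the bound by $\|H\|$. Mohnke
already suggested in \cite{Mohnke}, as an exercise, that Gromov's method
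should give his estimate.

(3) Deriving H\"older continuity from a growth inequality is Morrey's
method. Isoperimetric inequalities for short loops are a standard tool
for holomorphic curves \cite{Gromov,Sikorav,MS}, and the passage from
uniform to Sobolev convergence is standard as well \cite{Sikorav,IS}.
What this note contributes is the use of the gap $\|H\|<A$ to get the
inequality of Lemma~\ref{iso} with no small-energy assumption, on a fixed
domain and with no cut-off in the equation. One estimate then both
confines the solutions to a compact part of $W$ and makes them
equicontinuous.

\medskip
{\em Problem.} Lemma~\ref{iso} depends on the discreteness of the areas
of disks, which Mohnke's Lagrangian provides. Is there an equally direct
estimate that gives Chekanov's theorem for Lagrangians whose periods are
dense?

\end{document}
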